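\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator*{\argmax}{arg\,max}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prp}{Proposition}
\newtheorem{dfn}{Definition}
\newtheorem{rmk}{Remark}

\title{\textbf{Optimal e-values for equivalence testing: a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An e-value for equivalence measures evidence that a parameter lies between two margins.
Koobs and Koning showed that, under strict total positivity of order 3, the utility-optimal e-value is a function of the likelihood ratio against a mixture of the two distributions at the margins.
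We give a short and self-contained proof of their theorem.
The mixture is found by maximizing a linear function over a compact subset of the plane.
Validity over the whole null hypothesis follows by integrating one determinant inequality, and optimality follows from a tangent line.
\end{abstract}

\section{Introduction}

To establish equivalence is to show that a parameter $\mu$ lies between two margins $\Delta^- < \Delta^+$.
The null hypothesis therefore consists of all $\mu$ outside $(\Delta^-,\Delta^+)$.
A valid e-value is a non-negative statistic whose expectation is at most $1$ for every such $\mu$, and a good one has high expected utility $\E^Q[U(\e)]$ under an alternative $Q$.

This optimization problem has one constraint for every null parameter.
The main technical result of \citet[Theorem 4]{koobs2026} is that only the two constraints at the margins matter, provided the model is strictly totally positive of order 3 (STP$_3$).
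Writing $p_-$, $p_+$ and $q$ for the densities at the two margins and under $Q$, the optimal e-value is
\begin{align}\label{eq:form}
    \e_{a,b} = (U')^{-1}\left(\frac{a\,p_- + b\,p_+}{q}\right)
\end{align}
for suitable weights $a,b>0$.

Their proof takes several pages and draws on variation diminishing transformations and on the general theory of optimal e-values.
How much of this is needed?
We show that two elementary arguments suffice, one to choose the weights and one to check validity.

\subsection{Calibrating both margins at once}

The weights must give $\e_{a,b}$ expectation $1$ at both margins.
\citet{koobs2026} solve these two equations one inside the other.
They solve for $a/(a+b)$ at each fixed value of $a+b$, prove that the solution varies continuously, and then solve for $a+b$.
Each stage needs a continuity argument and an analysis of two limits.

We use the fact that raising either weight can only lower both expectations.
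Consider the weights for which the expectation is at most $1$ at $\Delta^-$ and at least $1$ at $\Delta^+$, and take a pair that maximizes $b-a$.
Slack in the first inequality would let us lower $a$, and slack in the second would let us raise $b$.
Apart from the treatment of zero weights, this is the entire argument.

\subsection{Validity from a single determinant}

For the other null parameters, \citet{koobs2026} apply the variation diminishing theory of \citet{brown1981} twice: to the e-value and to its expectation.
This determines the sign pattern of $\mu\mapsto\E_\mu[\e]-1$ up to reversal, and a further argument excludes the reversed pattern.

We keep track of the sign of the determinant with rows $p_\mu,p_-,p_+$.
Its sign for $\mu$ between the margins shows that $\{\e>1\}$ is an interval.
For $\mu$ outside the margins, we integrate the determinant with one point in this interval and one on each side of it.
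Calibration makes the three cofactors equal, and cancelling them leaves $\E_\mu[\e]\le1$.

\subsection{Technical contributions}

The theorem, and the plan of calibrating at the margins before extending to the whole null, are due to \citet{koobs2026}.
Our contribution is the proof.
It covers every utility function and mixture alternative in their theorem, allows arbitrary totally ordered sample spaces, and yields a mixture with both weights positive.
It uses none of their lemmas, and nothing beyond compactness and the basic theorems of integration.
It also shows that two of the assumptions can be relaxed.

Section~\ref{sec:main} states the theorem and its two ingredients.
The complete proof is in Appendix~\ref{app:proofs}.

\subsection{Relationship to literature}

The reduction to the two margins is classical for most powerful tests; see \citet[Section 3.7]{lehmann1959} for exponential families and \citet{karlin1956} for totally positive ones.
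For e-values, log-optimality was developed by \citet{grunwald2024safe} and \citet{larsson2025}, and \citet{koning2024} treats general utilities and derives the form $(U')^{-1}(\lambda\,dP/dQ)$.
The remaining task in a given model is to identify $P$.
\citet{grunwald2024growth} use variation diminishing arguments in the mirrored problem, in which the alternative surrounds a simple null.
We know of no proof of the present theorem other than that of \citet{koobs2026}.

Our tools have older sources.
The validity step is an instance of the cut criterion of \citet{karlin1963}, which turns two sign changes and two matching moments into an inequality for generalized convex functions.
We prove the instance directly by integrating a determinant over ordered blocks, a standard device in total positivity \citep{karlin1968}.
The calibration step adapts the least-element argument for complementarity problems \citep{tamir1974}, with the order on one coordinate reversed.
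Zero weights are excluded by Chebyshev's covariance identity, and the final step is the usual Lagrangian sufficiency argument.

\section{Background: e-values and total positivity}

Let $(P_\mu)_{\mu\in\cM}$ be distributions on $\cX$ with densities $p_\mu$ relative to a $\sigma$-finite measure $\nu$, and write $\E_\mu$ for expectation under $P_\mu$.
The sets $\cM$ and $\cX$ are totally ordered; subsets of $\mathbb{R}$ are the main example.

\begin{dfn}[E-value]
We call a measurable function $\e:\cX\to[0,\infty]$ an e-value.
We call it valid for a set of distributions when each of them gives it expectation at most $1$.
\end{dfn}

\begin{dfn}[STP$_r$]
The model is STP$_r$ when $\det[p_{\mu_i}(x_j)]_{i,j=1}^n>0$ for all $n\le r$, all $\mu_1<\dots<\mu_n$ and all $x_1<\dots<x_n$.
\end{dfn}

The case $n=1$ says that the densities are positive.
The case $n=2$ says that $p_{\mu'}/p_\mu$ is strictly increasing whenever $\mu<\mu'$.

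\section{Optimal e-values for equivalence}\label{sec:main}

\subsection{Setup}

Take margins $\Delta^-<\Delta^+$ in $\cM$, and abbreviate $p_\pm=p_{\Delta^\pm}$ and $\E_\pm=\E_{\Delta^\pm}$.
We write $\cE$ for the e-values that are valid for
\[
    H_0=\{P_\mu:\mu\le\Delta^-\text{ or }\mu\ge\Delta^+\}.
\]
The alternative $Q$ has density $q=\int p_\mu\,w(d\mu)$, where $w$ is a probability measure on $\{\mu\in\cM:\Delta^-<\mu<\Delta^+\}$.

The utility $U:[0,\infty]\to[-\infty,\infty]$ satisfies the conditions of \citet{koobs2026}.
It is increasing, and on $(0,\infty)$ it is strictly concave with a continuous derivative such that
\[
    \lim_{e\to\infty}U'(e)=0,\qquad C:=\sup_{e>0}\,eU'(e)<\infty.
\]
Let $\psi=(U')^{-1}$, with $\psi(0)=\infty$.
If $U'(0+)$ is finite, the inverse is undefined at large arguments and a convention is needed.
In that case we set $\psi(t)=0$ for $t\ge U'(0+)$ and take $U(0)=U(0+)$.

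Then $\psi:[0,\infty)\to[0,\infty]$ is continuous and non-increasing, and $\psi(t)-1$ has the sign of $U'(1)-t$.
For $t>0$, both $\psi(t)$ and $U(\psi(t))$ are finite, and
\begin{align}
    t\,\psi(t)&\le C,\label{eq:bound}\\
    U(e)&\le U(\psi(t))+t\,(e-\psi(t))\quad\text{for all }e\in[0,\infty).\label{eq:tangent}
\end{align}
The first inequality is the definition of $C$, and the second is the tangent line inequality for the concave function $U$.

\subsection{Utility-optimal e-values}

Expected utilities may be infinite, and we maximize over the e-values for which they are defined.

\begin{thm}[Koobs and Koning]\label{thm:main}
Let the model be STP$_3$.
For some $c^*\in(0,1)$ and $\lambda^*\in(0,\infty)$, the e-value
\[
    \e^*=\psi\left(\lambda^*\,\frac{c^*p_-+(1-c^*)p_+}{q}\right)
\]
is valid for $H_0$, satisfies $\E_-[\e^*]=\E_+[\e^*]=1$, and
\[
    \e^*\in\argmax_{\e\in\cE}\E^Q[U(\e)].
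\]
\end{thm}

\begin{cor}[Log utility]
For $U=\log$, the e-value $q/(c^*p_-+(1-c^*)p_+)$ is optimal.
\end{cor}
\begin{proof}
Here $\psi(t)=1/t$, so $1=c^*\E_-[\e^*]+(1-c^*)\E_+[\e^*]=1/\lambda^*$.
\end{proof}

\subsection{Ingredients of the proof}

We work with the weights $a=\lambda c$ and $b=\lambda(1-c)$, and let $\e_{a,b}=\psi((ap_-+bp_+)/q)$ for $a,b\ge0$, as in \eqref{eq:form}.
Under STP$_3$, we prove the following two facts.

\begin{prp}[Calibration]\label{prp:calibration}
There are $a,b>0$ with $\E_-[\e_{a,b}]=\E_+[\e_{a,b}]=1$.
\end{prp}

\begin{prp}[Validity]\label{prp:validity}
If $a,b>0$ and $\E_-[\e_{a,b}]=\E_+[\e_{a,b}]=1$, then $\e_{a,b}\in\cE$.
\end{prp}

Theorem~\ref{thm:main} then follows by integrating \eqref{eq:tangent}.

\begin{rmk}[Strictness]
Determinants of order 3 appear only in Proposition~\ref{prp:validity}, and only through weak inequalities.
The theorem therefore holds for any STP$_2$ model in which these determinants are non-negative.
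\end{rmk}

\begin{rmk}[Power utilities]
The assumption $C<\infty$ can be replaced by
\[
    \E_\pm[\psi(s\,p_\pm/q)]<\infty\quad\text{for every }s>0,
\]
a type of condition that \citet{koning2024} uses for a single null distribution.
Indeed, the assumption is used only in Step~1 of Appendix~\ref{app:calibration}.
There, the bounds $\e_{a,b}\le\psi(ap_-/q)$ and $\e_{a,b}\le\psi(bp_+/q)$ now justify dominated convergence.
The role of $C$ is taken by any $s>0$ that makes both displayed expectations at most $1$, which exists because $\psi(t)\to0$ as $t\to\infty$.

This covers $U(e)=e^\gamma$, $0<\gamma<1$, in the model $P_\mu=\mathcal{N}(\mu,v)$.
Here $\psi(t)=(\gamma/t)^k$ with $k=1/(1-\gamma)$, and Jensen's inequality gives $\E_\pm[(q/p_\pm)^k]\le\exp\{k(k-1)(\Delta^+-\Delta^-)^2/(2v)\}$.
\end{rmk}

\section{Discussion}

The proof separates the roles of the assumptions.
Solving the problem with only the two constraints at the margins requires no ordering of the likelihoods.
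Total positivity of order 2 makes both constraints bind, and order 3 makes all other constraints redundant.

Our calibration step relies on there being exactly two weights, since we lower one while raising the other.
A null hypothesis with more boundary points would call for a different argument.

\appendix

\section{Proofs for Section~\ref{sec:main}}\label{app:proofs}

All densities are positive, and we delete from $\cX$ the $\nu$-null set on which $q=\infty$.
Write
\[
    [x,y]:=p_-(x)p_+(y)-p_-(y)p_+(x).
\]
By STP$_2$, we have $[x,y]>0$ for $x<y$.
Integrating the likelihood ratios against $w$ shows that $q/p_-$ is strictly increasing and $q/p_+$ is strictly decreasing.
Since $p_+/p_-$ is measurable and strictly increasing, every interval of $\cX$ is measurable, and so is $\{(x,y):x<y\}$.

\subsection{Proof of Proposition~\ref{prp:calibration}}\label{app:calibration}

If $\nu$ is concentrated on one point, then $p_-=p_+=q$ a.e.\ and $a=b=U'(1)/2$ works.
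Assume from now on that it is not.

\paragraph{Step 1: an extreme pair of weights.}
Let $A(a,b)=\E_-[\e_{a,b}]$ and $B(a,b)=\E_+[\e_{a,b}]$.
Both are non-increasing in each argument, and lower semicontinuous on $[0,\infty)^2$ by Fatou's lemma.
Where $a>0$, \eqref{eq:bound} gives $\e_{a,b}\,p_-\le Cq/a$, so $A\le C/a$ and $A$ is continuous by dominated convergence.
Likewise, where $b>0$, we have $B\le C/b$ and $B$ is continuous.
Hence
\[
    S=\bigl\{(a,b)\in[0,C]^2:\ A(a,b)\le1,\text{ and }B(a,b)\ge1\text{ if }b>0\bigr\}
\]
is compact and contains $(C,0)$.
Let $(a,b)$ maximize $b-a$ over $S$.

If $B>1$ at this point, then $b<C$, and a small increase of $b$ preserves $B>1$ and $A\le1$.
If $a>0$ and $A<1$, then a small decrease of $a$ preserves $A<1$ and does not decrease $B$.
Either move stays in $S$ and contradicts maximality.
Thus
\begin{align}\label{eq:slack}
    A\le1,\text{ with equality if }a>0,\qquad B\le1,\text{ with equality if }b>0.
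\end{align}

\paragraph{Step 2: both weights are positive.}
Write $\e=\e_{a,b}$.
The weights are not both zero, because $\e_{0,0}=\infty$.
By Fubini's theorem and $[y,x]=-[x,y]$,
\[
    A-B=\iint\e(x)\,[x,y]\,\nu(dx)\,\nu(dy)=\iint_{x<y}(\e(x)-\e(y))\,[x,y]\,\nu(dx)\,\nu(dy).
\]
Suppose $a=0$.
Then $\e=\psi(bp_+/q)$ is non-increasing, so the last integrand is non-negative, whereas $A\le1=B$ by \eqref{eq:slack}.
The integrand therefore vanishes a.e., so $\e$ is a.e.\ constant, and the constant is $B=1$.
This means that $bp_+/q=U'(1)$ a.e., which is impossible because the strictly monotone function $p_+/q$ takes each value at most once.
The case $b=0$ is symmetric.
So $a,b>0$, and \eqref{eq:slack} gives $A=B=1$.
\qed

\subsection{Proof of Proposition~\ref{prp:validity}}

Write $\e=\e_{a,b}$.
For $x<y<z$ and a function $f$, expansion along the first row gives
\begin{align}\label{eq:det}
    \det\begin{pmatrix}f(x)&f(y)&f(z)\\p_-(x)&p_-(y)&p_-(z)\\p_+(x)&p_+(y)&p_+(z)\end{pmatrix}
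    =f(x)[y,z]-f(y)[x,z]+f(z)[x,y].
\end{align}
Take $f=p_\mu$ and sort the rows by parameter.
By STP$_3$, the determinant is non-negative if $P_\mu\in H_0$, and non-positive if $\Delta^-<\mu<\Delta^+$.

\paragraph{Step 1: $\{\e>1\}$ is an interval.}
We have $I:=\{\e>1\}=\{g>0\}$, where $g=U'(1)\,q-ap_--bp_+$.
The determinant is linear in $f$ and vanishes at $f=p_\pm$.
It is therefore non-positive at $f=q$ and at $f=g$.
By \eqref{eq:det}, $g(x)>0$ and $g(z)>0$ then imply $g(y)>0$, so $I$ is an interval.

\paragraph{Step 2: integrating the determinant.}
If $\nu(I)=0$, then $\e\le1$ a.e.\ and we are done.
Otherwise, let $L$ and $R$ be the parts of $\cX$ to the left and right of $I$.
Put $d\rho=|\e-1|\,d\nu$, so that $\rho(I)>0$.
For $J\in\{L,I,R\}$, put $J_\mu=\int_Jp_\mu\,d\rho$ and $J_\pm=J_{\Delta^\pm}$.
Then $L_\mu+R_\mu\le1$ and
\[
    \E_\mu[\e]=1+I_\mu-L_\mu-R_\mu.
\]
In particular, calibration says that $I_\pm=L_\pm+R_\pm$.

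For two of the blocks, define
\[
    [J,J']:=\iint_{J\times J'}[x,y]\,\rho(dx)\,\rho(dy)=J_-J'_+-J_+J'_-.
\]
Substituting $I_\pm=L_\pm+R_\pm$ gives
\[
    [L,I]=[L,R]=[I,R]=:D.
\]
As $L_-+R_-=I_->0$, at least one of $L$ and $R$ has positive $\rho$-measure.
Hence $[L,I]>0$ or $[I,R]>0$, and so $0<D<\infty$.

Now let $P_\mu\in H_0$.
By \eqref{eq:det}, for all $(x,y,z)\in L\times I\times R$,
\[
    p_\mu(y)[x,z]\le p_\mu(x)[y,z]+p_\mu(z)[x,y].
\]
All terms are non-negative, so we may integrate against $\rho\otimes\rho\otimes\rho$ by Tonelli's theorem.
This gives $I_\mu D\le L_\mu D+R_\mu D$.
Dividing by $D$ yields $\E_\mu[\e]\le1$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take $a,b$ from Proposition~\ref{prp:calibration}, and set $\lambda^*=a+b$ and $c^*=a/(a+b)$.
Then $\e^*=\psi(Y)$ with $Y=(ap_-+bp_+)/q$, and $\e^*\in\cE$ by Proposition~\ref{prp:validity}.
Every $\e\in\cE$ is finite a.e.\ and satisfies
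\[
    \E^Q[Y\e]=a\,\E_-[\e]+b\,\E_+[\e]\le a+b=\E^Q[Y\e^*].
\]
By \eqref{eq:tangent},
\[
    U(\e)\le U(\e^*)+Y(\e-\e^*)\quad\text{a.e.},
\]
and the last term is $Q$-integrable with non-positive mean.
The choice $\e=1$ bounds $U(\e^*)$ below by an integrable function, so $\E^Q[U(\e^*)]$ is defined.
Taking expectations now gives $\E^Q[U(\e)]\le\E^Q[U(\e^*)]$ for every $\e\in\cE$ whose expected utility is defined.
\qed

\end{document}
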